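\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}^4_C}

\begin{document}

\title{Algebraic surfaces as loops in a single pants complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Overview}

A loop $L$ in the pants complex $\PP(\Sigma)$ of a closed surface encodes a closed oriented smooth 4-manifold $\XX(L)$. Islambouli and Klug \cite{IK} introduced this construction and proved that it misses no manifold. Their surface is made to order from a handle decomposition, and it grows with the manifold. The smallest genus that will do was later studied by Islambouli and Naylor \cite{IN} under the name multisection genus. How much can one fixed pants complex hold? The torus gives only standard manifolds \cite{IKLM}. Genus three gives the elliptic surfaces $E(n)_{p,q}$ \cite{IN}, whose fibers remain tori however large $n$ becomes. We show that one pants complex holds far more complicated families.

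\begin{theorem}\label{thm:P3}
There is an integer $g$ such that every smooth algebraic surface in $\CP^3$, of every degree, is diffeomorphic to $\XX(L)$ for some loop $L$ in $\PP(\Sigma_g)$.
\end{theorem}

The surface of degree $d$ is of general type for $d\geq5$, and its plane sections have genus $(d-1)(d-2)/2$. Its trisection genus equals its second Betti number, $d^3-4d^2+6d-2$ \cite{LM}. As far as we know, no bound on its multisection genus independent of $d$ was available. The phenomenon is not special to $\CP^3$.

\begin{theorem}\label{thm:main}
For every $m$ there is an integer $g(m)$ with the following property. Let $V\subset\CP^N$ be a smooth threefold of degree $m$, and let $S$ be a smooth member of $|\mathcal O_V(d)|$, for any $d\geq1$. Then $S$ is diffeomorphic to $\XX(L)$ for some loop $L$ in $\PP(\Sigma_{g(m)})$.
\end{theorem}

Some dependence on $V$ is unavoidable, because $\pi_1(S)\cong\pi_1(V)$ and the genus is at least the rank of this group. The theorem covers complete intersections with all degrees but one fixed. It also shows that the fundamental group of any smooth projective variety is realized by infinitely many minimal surfaces of general type within a single pants complex. The handle decomposition associated to a loop gives a consequence that does not mention pants.

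\begin{corollary}\label{cor:morse}
Each surface $S$ as in Theorem~\ref{thm:main} has a Morse function all of whose regular level sets are connected 3-manifolds of Heegaard genus at most $g(m)$.
\end{corollary}

We begin from a degeneration used by Mandelbaum and Moishezon \cite{MM}, which presents the surface of degree $d$ as a chain of $d$ blown-up planes glued along plane curves. As in \cite{AK}, we describe those curves by Seifert surfaces of torus knots. Handle decompositions of these hypersurfaces go back to Harer \cite{Ha}; the new point is the order in which the handles are attached. We sweep along the chain so that at most three planes are in use at once. The curves are assembled through links with at most three components, all lying on finitely many fixed surfaces, in the manner of train tracks. Each curve is born and dies at a blown-up point, which prevents 1-handles and 3-handles from accumulating.

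The constants come from a finite list of local pictures, and we have not computed them. We also do not decide whether one pants complex holds all simply connected 4-manifolds.

\section{Walks and Heegaard splittings}

Manifolds are compact, oriented and smooth. A \textbf{core} of a handlebody $H$ is a knot isotopic in $H$ to a curve on $\partial H$ that meets some meridian disk once. We use the following description from \cite{IK}. Each vertex of $\PP(\Sigma)$ determines a handlebody, and vertices with the same handlebody are joined by A-edges, which contribute products. An S-edge contributes $H\times I$ with a 2-handle attached along a core. Every core arises with every framing, since twisting about the meridian disk changes the surface framing by one. If $H\cup H'$ is a Heegaard splitting of $\#^kS^1\times S^2$, some walk from $H$ to $H'$ gives $\natural^kS^1\times B^3$, and this filling is unique by \cite{LP}.

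A \textbf{Heegaard handlebody} of a 3-manifold $M$ consists of one handlebody in the interior of each component, such that the complement is a union of compression bodies with negative boundary $\partial M$. When $M$ is closed, the complement consists of handlebodies. Genus means total genus. We need two classical facts.
\begin{itemize}
\item Any two Heegaard handlebodies of $M$ have isotopic stabilizations (Reidemeister--Singer).
\item Every Heegaard splitting of $\#^kS^1\times S^2$, of a handlebody, or of $T^2\times I$ is a stabilization of a standard one \cite{Wa,ST}. In particular, if $H$ and $H\cup(\text{1-handles})$ are both Heegaard handlebodies of a closed manifold, the second is a stabilization of the first.
\end{itemize}

Consider a cobordism, relative to the boundary if there is one, between 3-manifolds equipped with Heegaard handlebodies. Call it \textbf{$(g,r)$-thin} if it is a composition of the following steps, with genus at most $g$ throughout and at most $r$ exceptional steps.
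\begin{enumerate}
\item Isotope, stabilize or destabilize the handlebody, the cobordism being a product.
\item Attach a 2-handle along a core, and pass to the surgered handlebody.
\item (Exceptional.) Attach a 0-handle, adding $S^3$ with its genus zero splitting. Or attach a 1-handle with feet on the Heegaard surface, and sum the splitting there. Or reverse one of these.
\end{enumerate}

\begin{proposition}\label{prop:loop}
Suppose a closed connected 4-manifold $X$ is $(g,r)$-thin as a cobordism from $\emptyset$ to $\emptyset$. Then for every $g'\geq\max(g+r,2)$ there is a loop $L$ in $\PP(\Sigma_{g'})$ with $X\cong\XX(L)$.
\end{proposition}

\begin{proof}
The Heegaard surfaces miss the attaching circles of the 2-handles. So we may follow the feet of each 1-handle down along these surfaces, avoiding the other exceptional steps, until they reach 0-handles. Thus all 0- and 1-handles can be attached first. Dually, all 3- and 4-handles can be attached last. An intermediate level changes by adding spheres and performing at most $r$ sums. It is now connected and has genus at most $g+r$.

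Stabilize every intermediate level to genus $g'$. Stabilization is unique up to isotopy and preserves cores, so only isotopies and surgeries on cores remain. These surgeries do not affect the complementary handlebody, and we use the isotopies to identify it with a fixed handlebody $J$. We obtain a walk from a handlebody $H_0$ to a handlebody $H_k$ on $\partial J$. The rest of $X$ consists of a product $J\times I$ and two 1-handlebodies, with boundaries $J\cup H_0$ and $J\cup H_k$. These are given by walks from $J$ to $H_0$ and from $H_k$ to $J$, which close the loop.
\end{proof}

The next lemma says that a fixed local change has a fixed cost. A submanifold $N$ of a closed 3-manifold $Y$ is a \textbf{block} if we are given 0- and 1-handles attached to $N$ in $Y$ so that what remains of $Y$ is a union of handlebodies. Let $K$ be a Heegaard handlebody of $N$. Extend the feet of the given 1-handles vertically through the compression body $N\setminus K$ until they reach $K$. The union of $K$ with the given handles is then a Heegaard handlebody $K^Y$ of $Y$. This is amalgamation \cite{Sc}. It is well defined up to isotopy, commutes with stabilization, and preserves cores.

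\begin{lemma}\label{lem:local}
Let $W$ be a cobordism rel boundary from $(N,K)$ to $(N',K')$, having a handle decomposition with $r$ handles of index other than 2. There is a constant $c$ such that, whenever $N$ is a block in $Y$ and $K^Y$ has genus $g$, the extension of $W$ by a product is $(g+c,r)$-thin from $(Y,K^Y)$ to $(Y',K'^{\,Y'})$.
\end{lemma}

\begin{proof}
Attach the handles of $W$ one at a time. The attaching circle of a 2-handle is a core of some Heegaard handlebody. The feet of a 1-handle can be moved onto any Heegaard surface, and 3-handles are treated dually. Connect consecutive choices by the Reidemeister--Singer theorem. This shows that $W$ is $(c_0,r)$-thin for some $c_0$. Now amalgamate at every step.
\end{proof}

\begin{lemma}\label{lem:sector}
Let $W$ be a cobordism rel boundary between connected handlebodies $N$ and $N'$. If $W\cong\natural^kS^1\times B^3$, then $W$ is built from $N\times I$ by attaching 2-handles only.
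\end{lemma}

\begin{proof}
The splitting $N\cup N'$ of $\partial W$ is standard, so it bounds a 1-handlebody built in this way. By \cite{LP}, that filling agrees with $W$ rel boundary.
\end{proof}

\section{Links with few tunnels}

A \textbf{tunnel system} for a link $L\subset S^3$ is a graph $\Gamma\supset L$ whose regular neighborhood is a Heegaard handlebody. It determines a Heegaard splitting of the exterior of $L$. Two systems are \textbf{$t$-equivalent} if these splittings are related by isotopies, stabilizations and destabilizations, through genus at most $t$.

A \textbf{$t$-movie} is a sequence of links with tunnel systems of genus at most $t$. Consecutive terms differ by an ambient isotopy, a $t$-equivalence, or one of the following events.
\begin{itemize}
\item[(B)] A band move whose core is an edge of $\Gamma$.
\item[(X)] A crossing change along an edge of $\Gamma$.
\item[(S)] A $+1$ surgery on an unknotted circle in $\Gamma\setminus L$.
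\item[(M)] The birth of a meridian $\mu$ of $L$, or the reverse. We add $\mu$ to $L$, and add to $\Gamma$ both $\mu$ and a short arc joining it to $L$. The trace of this birth is a disk meeting the trace of $L$ transversely once.
\end{itemize}
In (B) and (X) the neighborhood of $\Gamma$ does not change. A movie that begins and ends with an unknot describes an immersed surface in a closed 4-manifold, after we cap both ends with the trivial pair $(B^4,D^2)$.

We construct movies by keeping most of the link on a fixed surface. A \textbf{carrier} is a pair $(T,\tau)$ in $S^3$, where $T$ is a surface with no closed components and $\tau$ is a 1-manifold with $\tau\cap T=\partial\tau\subset\partial T$. It \textbf{carries} $L$ if $L=\tau\cup\lambda$ for a properly embedded 1-manifold $\lambda\subset T$. A \textbf{frame} is a graph $G$, meeting $T\cup\tau$ in finitely many points of $\partial T\cup\tau$, such that a neighborhood of $T\cup\tau\cup G$ is a Heegaard handlebody. Frames exist, and can be chosen to include prescribed arcs and circles.

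Given a frame, puncture $T$ once in each component of $T\setminus\lambda$. What remains of $T$ collapses to a graph containing $\partial T\cup\lambda$. Together with $\tau\cup G$, this graph is a tunnel system for $L$, because each puncture adds a 1-handle to the complementary handlebody. Its genus is bounded in terms of the carrier, the frame and the number of components of $L$. It does not matter how often $\lambda$ winds around $T$.

Two carriers are \textbf{nested} if $T\subset T'$ and $\tau'\subset\tau\subset\tau'\cup T'$.

\begin{lemma}\label{lem:carrier}
Fix two framed carriers that are equal or nested as carriers, and fix $k$. There is a $t$ such that, for every link with at most $k$ components carried by both, the two tunnel systems are $t$-equivalent.
\end{lemma}

\begin{proof}
Two frames of one carrier are Heegaard splittings of the exterior of $T\cup\tau$. Choose a common stabilization of them, independently of the link. The punctures are 1-handles attached to this exterior, so amalgamation gives the required equivalence.

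In the nested case, start with the frame of $(T',\tau')$ and puncture $T'$ once in each component of $T'\setminus(T\cup\tau)$. The result collapses to $T\cup\tau$ together with a frame, again independent of the link. The tunnel system from this frame is the system from $(T',\tau')$ with boundedly many extra punctures. Each extra puncture adds an edge to the tunnel system, so it is a stabilization. Now apply the first case.
\end{proof}

We apply the lemma as follows. Fix finitely many framed carriers in $S^3$ and finitely many moves between them. Each move is a fixed ambient isotopy, a passage between nested carriers, or an event taking place away from $T$. Also allow arbitrary isotopies of $\lambda$ in $T$ rel boundary. Any sequence of these moves, through links with boundedly many components, gives a $t$-movie with $t$ independent of the sequence. Indeed, before each event we pass to a fixed frame containing the relevant arc or circle.

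\section{A movie for two plane curves}

Let $F_n$ be the fiber surface of the torus knot $T(n,n-1)$, pushed into $B^4$. It is the Milnor fiber of $y^n=x^{n-1}$ \cite{Mi}. Adding its bands in the usual row-by-row order would pass through torus links with many components, so we use another order.

\begin{lemma}\label{lem:fiber}
There is a $t_0$ such that every $F_n$ is a trivial disk followed by a $t_0$-movie whose only events are band moves. Its links have at most two components. Its last tunnel system comes from a fixed framed carrier, a standard torus with one puncture.
\end{lemma}

\begin{proof}
In the braid group on $k$ strands, put $c_i=\sigma_1\cdots\sigma_i$, $c_0=1$ and $\delta=c_{k-1}$. Consider the positive words
\[
\delta^{k-1}c_ic_j,\qquad (i,j)=(0,0),(1,0),(1,1),(2,1),\dots,(k-1,k-1).
\]
Each is obtained from the previous one by inserting a letter. Their standard Seifert surfaces therefore grow one band at a time, from the fiber of $T(k,k-1)$ to the fiber of $T(k,k+1)$. A rotation exchanging the two solid tori of $S^3$ takes $T(k,k+1)$ to $T(k+1,k)$, and fiber surfaces are unique up to isotopy. Running through $k=2,\dots,n-1$ thus builds $F_n$ from a disk.

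The braid $\delta^k$ is pure, so the word above has the same permutation as
\[
\delta^{-1}c_ic_j=(\sigma_{i+1}\cdots\sigma_{k-1})^{-1}\sigma_1\cdots\sigma_j .
\]
If $j=i$, every generator occurs once and the closure is a knot. If $j=i-1$, just one generator is missing and the closure has two components.

It remains to list the carriers. The closure of a power of $\delta$ lies on a standard torus. Cut a short slit between two strands and unroll the torus there. We get a punctured torus with a flat stretch, along which the $k$ strands run in parallel. In a diagram of $c_i$, a single strand passes over $i$ others. Hence the closure of $\delta^{k-1}c_ic_j$ is carried by this surface with four small disks removed, with $\tau$ consisting of two overpasses. This carrier does not depend on $k$, $i$ or $j$.

To insert a letter, isotope $\lambda$ so that the next strand runs beside the end of the relevant overpass. Remove a disk meeting these two strands, put the two arcs into $\tau$, and perform the band move. Return the new underpass to the surface. Join the two consecutive overpasses by taking the short arc between them off the surface, and fill in the hole beneath it. A fixed isotopy restores the original carrier. Apart from the band move and the isotopies, these are all passages between nested carriers.

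When $i=j=0$, the overpasses can be laid on the flat stretch. When $i=j=k-1$, they can be laid across the slit. In both cases, fixed moves lead to the punctured torus. Thus finitely many carriers and moves suffice for all $k$. The initial tunnel system of the unknot destabilizes to the trivial one.
\end{proof}

We next choose algebraic curves. Write $\CP^2$ as a 4-ball, a 2-handle on a $+1$-framed unknot $a$, and a second 4-ball. Two lines have the following description. They begin as trivial disks bounded by the closed trivial 2-braid $u\cup u'$ with axis $a$. A crossing change turns the braid into $\sigma_1^2$, surgery on $a$ makes it trivial again, and the two components are capped by trivial disks. The crossing arc is horizontal in the braid. So it meets a splitting sphere once, both in the initial unlink and in the final one.

Put $C_n$ very close to one of these lines when $n$ is even, and very close to the other when $n$ is odd. In coordinates in which its line is $y=0$, take
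\[
C_n=\{y^n=\varepsilon\, p_n(x,z)\}.
\]
Here $p_n$ is a binary form of degree $n$ with distinct roots, $n-1$ of them in the bottom disk of the line and one in the top disk. This curve is smooth. Over the bottom disk it is $F_n$. Over the middle annulus it is the $(n,n-1)$ cable of the line. Over the top disk it is the trivial disk $y^n=z$. Consecutive curves meet transversely in $n(n-1)$ points, near the intersection of the two lines.

\begin{proposition}\label{prop:movie}
There is a $t$ such that, for every $n\geq2$, the pair $(\CP^2,C_{n-1}\cup C_n)$ is described by a $t$-movie of links with at most three components. Its events are, in order:
\begin{enumerate}
\item[(a)] the band moves of $F_{n-1}$;
\item[(b)] the birth of a meridian, which begins $C_n$;
\item[(c)] the band moves of $F_n$;
\item[(d)] $n(n-1)-2$ crossing changes between the two curves, and one surgery;
\item[(e)] the death of a meridian, which ends $C_{n-1}$.
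\end{enumerate}
The handle decomposition of $C_n$ in this movie is the same as in the movie for $C_n\cup C_{n+1}$.
\end{proposition}

\begin{proof}
Cable the description of the lines. First $F_{n-1}$ and $F_n$ are built in disjoint balls, producing torus knots $K$ and $K'$ on tubes about $u$ and $u'$. We use Lemma~\ref{lem:fiber}, making one choice for each $F_n$; this gives the last assertion. Next a bundle of $p=n-1$ strands passes through a bundle of $q=n$ strands. Then come the surgery and two trivial disks.

\emph{The grid of crossings.} Unroll both tubes near the crossing, so that the bundles form a $p\times q$ grid. A small perturbation of the height function lets us change the crossings in the order $(1,1),(2,1),\dots,(p,1),(1,2),\dots,(p,q)$.

At crossing $(i,j)$, split the bundle of $K$ into a band carrying the strands before $i$, the strand $i$ itself, and a band carrying the strands after $i$. Split the bundle of $K'$ likewise at $j$. Bands are allowed to be empty, and the two single strands form $\tau$. All crossings between any two of these groups have the same sign. The resulting $3\times3$ diagram is independent of $i$, $j$ and $n$, so it defines one fixed carrier.

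After the crossing is changed, strand $i$ runs parallel to the first band of $K$. Absorb it into that band, and peel the next strand off the other band. When $i=p$, discard the empty band, absorb strand $j$ into the first band of $K'$, and peel off the first strand of $K$ and the next strand of $K'$. These are passages between nested carriers, followed by fixed isotopies. All the carriers miss $a$. So the grid and the surgery form a $t$-movie with $t$ independent of $n$.

\emph{The first crossing.} Its arc $\alpha$ joins the split knots $K$ and $K'$ and meets a splitting sphere once. Shrink $\alpha$ and the ball containing $K$, so that $K$ is a tiny bead beside a point of $K'$. We may keep this bead beside the link throughout the movie of $F_n$, away from the bands. This amounts to deleting from $B^4$ a neighborhood of an arc that runs from the boundary to the interior and misses $F_n$, which does not change the pair $(B^4,F_n)$.

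The crossing change along $\alpha$ now commutes with all the bands. Perform it immediately after the initial disk of $F_n$ appears. The two together form the birth (b).

During (c), use the union of the tunnel system of $K$ inside the bead, the arc $\alpha$, and the tunnel system from Lemma~\ref{lem:fiber}. It has genus at most $2t_0+1$. Every step of that lemma can be made outside a neighborhood of the bead, so it extends to the union. At the end, slide the bead along $K'$ to the puncture of its torus. The tunnel system then comes from a fixed framed carrier, consisting of two punctured tori and a clasp. From there fixed moves lead to the grid.

\emph{The last crossing.} Perform the surgery before this crossing. After both, the link is the split union of the cables $T(p,-1)$ and $T(q,-1)$, which are unknots capped by trivial disks. The crossing arc meets a splitting sphere once. So just before the crossing we have a Hopf link, and the rest of the surface is a standard pair of disks meeting once. The exterior is $T^2\times I$, so our tunnel system destabilizes to the standard one. The rest of the surface is therefore the death (e), followed by a trivial cap.
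\end{proof}

\section{Sums along plane curves}

Let $R_1=\CP^2$. For $n\geq2$, let $R_n$ be $\CP^2$ blown up at the points of $C_{n-1}\cap C_n$. We keep the names $C_{n-1}$ and $C_n$ for the proper transforms, which are disjoint. Let $P_d$ be obtained from $R_1,\dots,R_d$ by summing $R_n$ to $R_{n+1}$ along $C_n$ for each $n<d$. That is, we remove tubular neighborhoods and identify their boundaries by bundle maps covering the identity of $C_n$. The next lemma is classical \cite{MM}.

\begin{lemma}\label{lem:chain}
For suitable bundle maps, $(P_d,C_d)$ is diffeomorphic to a smooth surface of degree $d$ in $\CP^3$ with plane section $C_d$, by a map that is the identity on $C_d$.
\end{lemma}

\begin{proof}
The smooth surfaces with a given smooth plane section form a connected family, so any one of them will do. We argue by induction. Let $f=0$ be a smooth surface of degree $n-1$ meeting the plane $w=0$ in $C_{n-1}$, and let $h(x,y,z)$ define $C_n$. Consider the family $wf+sh=0$ for small $s$. Its total space has a node at each point where $w=f=h=s=0$.

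Take the small resolution on which the ratio $f/h=-s/w$ is defined. The total space becomes smooth, and the central fiber becomes the normal crossing union of $\{f=0\}$ and $R_n$ along $C_{n-1}$. Nearby fibers are therefore the sum of these two surfaces along $C_{n-1}$. Their plane sections all equal $C_n$. These sections specialize to the proper transform of $C_n$ in $R_n$, away from the double curve.
\end{proof}

Now let $\Phi$ be a connected surface with $m\geq1$ boundary circles. Let $X^\circ\to C_d$ be any Lefschetz fibration with fiber $\Phi$, whose boundary consists of $m$ circle bundles over $C_d$. Form $X$ by gluing a copy of $P_d\setminus\nu C_d$ to each of these, using bundle maps covering the identity.

\begin{proposition}\label{prop:sum}
The manifold $X$ is $(g,r)$-thin, with $g$ and $r$ depending only on $\Phi$.
\end{proposition}

The proof occupies the rest of this section. Insert an annulus bundle over $C_n$ between $R_n$ and $R_{n+1}$. Then $X$ consists of the exteriors of the curves in the copies of the $R_n$, joined by \emph{necks}. A neck is fibered over a curve, with fiber an annulus or $\Phi$.

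\subsection{The order of the sweep}

Describe $R_n$ by Proposition~\ref{prop:movie}, with the double points blown up. Describe $(R_1,C_1)$ by an unknot, one surgery, and an unknot. The two descriptions of each curve have the same handle decomposition. After an isotopy of the gluing maps, they can therefore be run simultaneously.

In each of the $m$ copies, begin with the lower 4-balls of $R_1$ and $R_2$, and perform the surgery in $R_1$. Then, for $n=2,\dots,d$, do the following.
\begin{enumerate}
\item Perform the birth (b) in $R_n$, together with the lower 4-ball of $R_{n+1}$.
\item Perform the bands (c) in $R_n$, together with the bands (a) in $R_{n+1}$.
\item Perform the events (d) in $R_n$.
\item Perform the death (e) in $R_n$, together with the upper 4-ball of $R_{n-1}$.
\end{enumerate}
Each neck is swept along with its curve. For $n=d$, the neck $X^\circ$ replaces $R_{n+1}$, and the first two steps are performed in all $m$ copies at once. By an isotopy of $C_d$, we may pass the Lefschetz critical points one at a time after the last death. Finish with the upper 4-balls of the copies of $R_d$ and the top disk of $X^\circ$. If $d=1$, begin with the lower 4-balls of the copies of $R_1$ and the bottom disk of $X^\circ$, and then proceed to the surgeries and the Lefschetz points.

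\subsection{The levels}

A level $Y$ consists of at most $3m$ link exteriors, joined by surface bundles over boundedly many circles. Mark one or two fibers in each bundle. Their boundaries are meridians, and these cut the boundary tori of the exteriors into annuli. Let $\Theta\subset Y$ be the union of the marked fibers, these annuli with one puncture each, and the parts of the tunnel systems lying in the exteriors.

Each punctured annulus collapses to its boundary together with an arc, and each marked fiber has boundary. So $\Theta$ has a handlebody neighborhood $H$. The complement of $H$ consists of the complements of the tunnel systems and of products $(\text{fiber})\times I$, joined by one 1-handle for each puncture. Hence $H$ is a Heegaard handlebody. Its genus is bounded in terms of $t$ and $\Phi$, whatever the monodromies and gluing maps may be.

A $t$-equivalence of tunnel systems induces isotopies and (de)stabilizations of $H$, since the feet of the tunnels can avoid the punctures. Marking another fiber adds 1-handles to $H$, so it is a stabilization. A surgery (S) takes place on a core of $H$. It remains to examine the other events.

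A neighborhood $N$ of any collection of marked fibers and tunnels is a block, since $H$ is obtained from it by adding 0- and 1-handles. Each event will change $Y$ and $\Theta$ only inside such a block. We identify its local cobordism $W$ using two observations, in which $A$ denotes an annulus.
\begin{itemize}
\item The exterior of a trivial disk in $B^4$ is $A\times D^2$.
\item Blow up $B^4$ at the intersection of two transverse disks. The exterior of their proper transforms is again $A\times D^2$, since the blown-up ball is a disk bundle over the exceptional sphere and the two disks are fibers.
\end{itemize}
In both cases the normal circle bundle of a disk is the product of a component of $\partial A$ with $D^2$. Bundle gluings over a disk are unique up to isotopy. So for bands, crossings, births and deaths we have $W\cong\Psi\times D^2$, where $\Psi$ is obtained by gluing annuli to neck fibers. Only finitely many models occur for a given $\Phi$.

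\subsection{Bands and crossings}

For a band move, mark the fibers at its two feet. Let $N$ be a neighborhood of these fibers and of the core of the band in each adjoining exterior. The cores are tunnels, so $N$ is a connected handlebody. Its replacement $N'$ has the same description, using the cocores. The surface $\Psi$ is the neck fiber with collars added. By Lemma~\ref{lem:sector}, $W$ consists of 2-handles.

For a crossing, mark a fiber at each end of the crossing arc, and let $N$ be a neighborhood of the arc and these two fibers. Again $N$ and $N'$ are connected handlebodies. Now $\Psi$ consists of the two fibers joined by an annulus. It has nonempty boundary, because the fiber over $C_{n-1}$ is an annulus. Lemma~\ref{lem:sector} again shows that $W$ consists of 2-handles.

In both cases the new handlebody $H'$ is $N'$ with the same outside handles. So Lemma~\ref{lem:local} applies with $r=0$.

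\subsection{Births and deaths}

Consider the birth of $C_n$ for $n<d$. Let $N$ be a neighborhood of a marked fiber over $C_{n-1}$, at the point where the meridian appears. The surface $\Psi$ consists of that fiber followed by three annuli. These come from the blown-up point, the new neck, and the lower 4-ball of $R_{n+1}$. So $\Psi$ is just the old fiber with a collar added, and $W=\Psi\times D^2$ is a collar on $N$. No handle is attached.

Inside $N'$, the new polyhedron consists of the old marked fiber, the short tunnel, a new marked fiber and two punctured annuli. Its neighborhood is a fixed Heegaard handlebody of $N'$. Indeed, the meridian with its short tunnel is a stabilization, and the remaining complementary pieces are handlebodies attached through the punctures. Lemma~\ref{lem:local} applies with $r=0$. A death is the same model upside down, with the surviving fiber an annulus or $\Phi$.

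The birth of $C_d$ has the same description, except that $N$ has $m$ components and the new neck has fiber $\Phi$. This cobordism may need exceptional handles. But it depends only on $\Phi$ and occurs only once, so Lemma~\ref{lem:local} bounds their number.

\subsection{Lefschetz points and the two ends}

A Lefschetz critical point contributes a 2-handle attached along a curve in a marked fiber. Take $N=\Phi\times I$, so that $N'\cong\Phi\times I$ as well. There are finitely many simple closed curves in $\Phi$ up to diffeomorphism, and Lemma~\ref{lem:local} applies with $r=0$.

The initial pieces are $m$ copies of $A\times D^2$, or a single $\Phi\times D^2$ if $d=1$. The final piece is $\Phi\times D^2$. These are 1-handlebodies, and the splittings of their boundaries are standard. They account for a number of exceptional steps depending only on $\Phi$.

After each event we return to a handlebody of the form $\nu(\Theta)$, so the temporary increases in genus do not accumulate. This proves Proposition~\ref{prop:sum}. \hfill$\square$

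\section{Surfaces in a threefold}

\begin{proof}[Proof of Theorems~\ref{thm:P3} and~\ref{thm:main}]
All smooth members of $|\mathcal O_V(d)|$ are diffeomorphic, so we may choose one. Take general linear forms $s_0,s_1,s_2$. They vanish together on $V$ at $m$ points, transversely, and define a map $\varphi=[s_0:s_1:s_2]$ away from these points. Let $\Phi$ be a general fiber of $\varphi$, with small disks about the $m$ points removed. It is connected and has $m$ boundary circles. Its genus is that of a curve of degree $m$, so is at most $(m-1)(m-2)/2$. Thus only finitely many surfaces $\Phi$ occur for a given $m$.

Let $h$ be a general ternary form of degree $d$. By Bertini's theorem, the surface $h(s_0,s_1,s_2)=0$ in $V$ is smooth away from the $m$ points. At each of them it is the cone on the plane curve $C=\{h=0\}$. Remove small balls about these points, and call the result $X^\circ$.

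Since the forms $s_i$ are general, the critical locus of $\varphi$ has dimension at most one. Since $h$ is general, $\varphi\colon X^\circ\to C$ has finitely many critical points. A small perturbation near them makes it a Lefschetz fibration with fiber $\Phi$.

Choose a linear form $\ell$ that is nonzero at the $m$ points. For small $\varepsilon\neq0$, the surface
\[
h(s_0,s_1,s_2)=\varepsilon\ell^d
\]
is smooth. It is obtained from $X^\circ$ by gluing in $m$ copies of the Milnor fiber of $h$, compatibly with the projections of their boundaries to $C$. This Milnor fiber is the surface $h=w^d$ in $\CP^3$ with a tubular neighborhood of its plane section removed. Smooth plane curves of degree $d$ form a connected family. So Lemma~\ref{lem:chain} identifies the Milnor fiber with $P_d\setminus\nu C_d$, and we use the same identification for every copy.

Propositions~\ref{prop:sum} and~\ref{prop:loop} now prove Theorem~\ref{thm:main}. Theorem~\ref{thm:P3} is the case $V=\CP^3$, in which $\Phi$ is a disk.
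\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:morse}]
A loop in $\PP(\Sigma_g)$ through handlebodies $H_0,H_1,\dots$ gives a handle decomposition with one 0-handle, $g$ 1-handles, one 2-handle for each S-edge, $g$ 3-handles and one 4-handle \cite{IK,IN}. Its levels are the manifolds $H_0\cup H_i$ and connected sums of at most $g$ copies of $S^1\times S^2$.
\end{proof}

\section{Length and signature}

Fix $g$ as in Theorem~\ref{thm:P3}, and let $L_d$ be a loop in $\PP(\Sigma_g)$ representing the surface of degree $d$. This surface has Euler characteristic $d^3-4d^2+6d$. The handle count above shows that $L_d$ has exactly
\[
d^3-4d^2+6d+2g-2
\]
S-edges. Its signature is $-d(d^2-4)/3$. By \cite{IK}, any disk bounded by $L_d$ must then contain at least $d(d^2-4)/3$ triangles of type 3S. So the growth of these surfaces is recorded in the length and area of loops on one fixed complex.

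Two questions remain. What is the least $g$ in Theorem~\ref{thm:P3}? Can $g(m)$ be replaced by an absolute constant when $V$ is simply connected?

\end{document}
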